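\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{void}[theorem]{}
\def\IBr{{\rm IBr}}\def\Alp{{\rm Alp}}\def\br{{\rm br}}\def\Br{{\rm Br}}
\def\Aut{{\rm Aut}}\def\End{{\rm End}}\def\Hom{{\rm Hom}}
\def\GL{{\rm GL}}\def\SL{{\rm SL}}\def\F{\mathbb F}\def\E{\mathbb E}
\def\X{\mathcal X}\def\Y{\mathcal Y}\def\K{\mathcal K}\def\V{\mathcal V}\def\P{\mathcal P}

\title{The dimension refinement of Alperin's weight conjecture\\ holds for all large primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Huang and Li conjectured that the simple modules of a $p$-block can be matched with its weights so that dimensions do not increase. We prove this for every block of every finite group once $p$ exceeds an absolute constant. The proof uses the classification of finite simple groups and the recently announced numerical form of the blockwise Alperin weight conjecture. For every prime, we reduce the conjecture of Huang and Li to quasisimple groups.
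\end{abstract}

\section{Introduction}\label{s1}

We fix a prime $p$ and an algebraic closure $k$ of $\F_p$. Let $G$ be a finite group and $b$ a central idempotent of $kG$. We write $\IBr(G,b)$ for the set of simple $kGb$-modules up to isomorphism, and $\br_Q$ for the Brauer homomorphism at a $p$-subgroup $Q$. A \emph{weight} of $(G,b)$ is a pair $(Q,U)$, where $U$ is a projective simple $k[N_G(Q)/Q]$-module on which $\br_Q(b)$ acts as the identity. Its \emph{degree} is $\dim U$. Let $\Alp(G,b)$ be the set of conjugacy classes of weights. Alperin \cite{Alp} predicted the following equality, and a proof appeared in a preprint in September 2026.

\begin{theorem}[{\cite{OAI}}]\label{AWC}
For every prime $p$, finite group $G$ and block $b$ of $kG$, we have $|\IBr(G,b)|=|\Alp(G,b)|$.
\end{theorem}

This equality says nothing about the sizes of the modules being counted. Following Giannelli's refinement \cite{Gi} of the McKay conjecture, Huang and Li proposed that the weights also bound these sizes from below.

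\begin{conjecture}[{\cite[Conjecture 1.2]{HL}}]\label{conj}
There is a bijection $f:\IBr(G,b)\to\Alp(G,b)$ such that the degree of $f(V)$ is at most $\dim V$ for every $V$.
\end{conjecture}

They proved this for cyclic and Klein four defect groups, for inertial blocks and for $p$-solvable groups. Our main result places no condition on the group, the block or the defect group.

\begin{theorem}\label{main}
There is an absolute constant $p_0$ such that Conjecture \ref{conj} holds for all primes $p\geq p_0$, all finite groups $G$ and all central idempotents $b$ of $kG$.
\end{theorem}

Theorem \ref{AWC} is used only through its statement. Thus, independently of \cite{OAI}, we prove that for $p\ge p_0$ the blockwise weight conjecture for all finite groups is equivalent to Conjecture \ref{conj} for all finite groups. We have not computed $p_0$, and the conjecture remains open for smaller primes.

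In \ref{good} we define what it means for a block of a quasisimple group to be \emph{dimension-good}. A block of positive defect of a sporadic group or of one of its covers can exist only for bounded $p$. So Theorem \ref{main} follows from the classification and the next three theorems.

\begin{theorem}\label{reduction}
Let $p$ be any prime and $G$ a finite group. Suppose that, for each nonabelian simple group involved in $G$, all blocks of positive defect of its universal $p'$-cover are dimension-good. Then Conjecture \ref{conj} holds for $G$.
\end{theorem}

\begin{theorem}\label{alt}
For all sufficiently large $p$, every block of positive defect of every group $2.A_n$ is dimension-good.
\end{theorem}

\begin{theorem}\label{lie}
For all sufficiently large $p$, every block of positive defect of the universal $p'$-cover of every simple group of Lie type is dimension-good.
\end{theorem}

The reductions of the weight conjecture \cite{NT,Sp,MRR} and of Giannelli's conjecture \cite{HMN} require equivariant bijections that respect character triples. Theorem \ref{AWC} does not assert that these exist. We use bimodules instead, and ask only that they be invertible on rational Grothendieck groups. Counting alone produces such bimodules, at the cost of a controlled factor in the dimensions. It then remains to show that few simple modules are small and that many weights are small.

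Section \ref{s2} constructs the bimodules. Theorems \ref{reduction} and \ref{alt} are proved in Sections \ref{s3} and \ref{s4}, and Theorem \ref{lie} in Sections \ref{s5} and \ref{s6}.

\section{Pairs, local data and balanced bimodules}\label{s2}

In this section $N$ is a finite group, $b$ is a block of $kN$, $B=kNb$, and $A$ is the stabiliser of $b$ in $\Aut(N)$. An \emph{overgroup} is a finite group $\Gamma\unrhd N$ that stabilises $b$.

\begin{void}\textbf{Pairs and systems.}
Let $\Lambda(N,\Gamma)=(\bigoplus_Pk\epsilon_P)\rtimes\Gamma$, where the $\epsilon_P$ are orthogonal idempotents indexed by the $p$-subgroups of $N$ and permuted by conjugation. Put $\Lambda(N)=\Lambda(N,N)$. The simple $\Lambda(N,\Gamma)$-modules $W$ correspond to the $\Gamma$-classes of \emph{pairs} $(P,U)$, where $U=\epsilon_PW$ is a simple $kN_\Gamma(P)$-module. We call $\dim U$ the \emph{degree}. The map
\[\Br:(k\Gamma)^N\to\Lambda(N,\Gamma),\qquad x\mapsto\sum_P\epsilon_P\br_P(x)\]
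is a $\Gamma$-equivariant, $\Gamma/N$-graded algebra homomorphism whose image centralises $\Lambda(N)$.

A \emph{system} is an $A$-stable set $\X$ of isomorphism classes $x$ of simple $\Lambda(N)$-modules $W_x$ on which $\Br(b)$ acts as the identity. For example, the pairs with $P=1$ form the system $\IBr(N,b)$. For a central idempotent $c$ of $k\Gamma b$, let $\IBr(\Gamma,c\mid\X)$ be the set of simple $\Lambda(N,\Gamma)$-modules over $\X$ on which $\Br(c)$ acts as the identity. Two systems are \emph{equinumerous} if these sets have the same size for all overgroups $\Gamma$ and all $c$.
\end{void}

\begin{void}\textbf{Local data.}
Let $\P$ be an $\Aut(N)$-stable set of $p$-subgroups, with an equivariant choice of subgroups $P\le K(P)\unlhd N_N(P)$ for $P\in\P$. A $p$-subgroup $Q$ is \emph{attached} to $P$ if it is a radical subgroup of $N_N(P)$ and $Q\cap K(P)=P$. We call $\P$ a \emph{local datum} if every radical subgroup of $N$ is attached to some $P$, and no $p$-subgroup is attached to two. Its system $\Y$ consists of the pairs $(P,U)$ belonging to $b$ for which $P\in\P$ and $U$ is projective as a $k[K(P)/P]$-module. The \emph{standard datum} has all $p$-subgroups and $K(P)=N_N(P)$. Its system is $\Alp(N,b)$.
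\end{void}

\begin{lemma}\label{datum}
Let $\P$ be a local datum with system $\Y$, and let $\Gamma$ and $c$ be as above. Let $c_P$ be the sum of the blocks of $N_\Gamma(P)/P$ that occur in the image of $\br_P(c)$ and cover a block of defect zero of $K(P)/P$. There are degree-preserving bijections
\[\IBr(\Gamma,c\mid\Y)\to\bigsqcup_{P\in\P/\Gamma}\IBr(N_\Gamma(P)/P,c_P),\qquad
\Alp(\Gamma,c)\to\bigsqcup_{P\in\P/\Gamma}\Alp(N_\Gamma(P)/P,c_P).\]
In particular, Theorem \ref{AWC} implies that $\IBr(N,b)$ and $\Y$ are equinumerous.
\end{lemma}

\begin{proof}
The first bijection restates the definition. If $(Q,U)$ is a weight of $\Gamma$, then $Q\cap N$ is radical in $N$, so it is attached to a unique $P$. Hence $N_\Gamma(Q)\le N_\Gamma(P)$, and we obtain a weight of $N_\Gamma(P)/P$ with $Q\cap K(P)=P$. Conversely, for any such weight of $N_\Gamma(P)/P$ the group $Q\cap N$ is attached to $P$, so again $N_\Gamma(Q)\le N_\Gamma(P)$. Blocks correspond because $\br_Q\br_P(c)=\br_Q(c)$.

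It remains to recall that, for $K\unlhd X$, a weight $(Q,U)$ of $X$ satisfies $Q\cap K=1$ exactly when its block covers a block of defect zero of $K$. One direction holds because $Q$ lies in a defect group. For the other, $U$ lies over a block of $N_{KQ}(Q)=Q\times C_K(Q)$ with defect group $Q$. The Brauer correspondent of this block in $KQ$ is a block idempotent of $K$ of defect zero.
\end{proof}

\begin{void}\label{good}\textbf{Balanced bimodules.}
As in \cite{D73}, let $A_0\unlhd A$ consist of the automorphisms that induce inner automorphisms of $B$, and put $O=A/A_0$. For $a\in A_0$ choose $v_a\in B^\times$ such that $v_aa\in k[N\rtimes A]$ centralises $N$, and write $\Br(v_aa)=\beta_aa$. The group $A$ acts on the semisimple quotient $R_\X=\prod_{x\in\X}\End_k(W_x)$ of $\Lambda(N)$. The image of $\beta_a$ in $R_\X$ is a unit. Since $Z(B)$ is local, changing $v_a$ multiplies this unit by a scalar independent of $\X$.

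A \emph{balanced bimodule from $\X$ to $\Y$} is a finite-dimensional $R_\Y$-$R_\X$-bimodule $M$ with a compatible linear action of $A$ such that
\[\beta_a\,a(m)=m\,\beta_a\qquad(a\in A_0,\ m\in M).\]
Tensor products and duals of balanced bimodules are balanced. Write $M=\bigoplus W_y\otimes M_{y,x}\otimes W_x^*$. By Clifford theory, a simple balanced bimodule is given by an $O$-orbit of pairs $(y,x)$ and a simple module $M_{y,x}$ of a twisted group algebra of the stabiliser $O_{y,x}$. The twist is trivial if $x=y$. We call $M$ \emph{invertible} if its class has a two-sided inverse in the rational Grothendieck group of balanced bimodules from $\Y$ to $\X$.

The block $b$ is \emph{dimension-good} if there are a local datum, whose system $\Y$ contains no pair with $P=1$, and an invertible balanced bimodule $M$ from $\IBr(N,b)$ to $\Y$ such that
\begin{equation}\label{eq:good}
\dim\epsilon_P(M\otimes V)\le\dim V\qquad\text{for all $P$ and all }V\in\IBr(N,b).
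\end{equation}
\end{void}

An $A$-equivariant bijection $\Omega:\X\to\Y$ is \emph{realised} if some balanced bimodule satisfies $M\otimes W_x\cong W_{\Omega(x)}$ for all $x$. Such a bimodule is invertible, with its dual as inverse.

\begin{lemma}\label{realised}
An $A$-equivariant bijection $\Omega:\X\to\Y$ is realised in each of the following cases.
\begin{enumerate}
\item[\rm(i)] The group $O$ is cyclic.
\item[\rm(ii)] The map $\Omega:\IBr(N,b)\to\Alp(N,b)$ satisfies the inductive blockwise Alperin weight condition.
\item[\rm(iii)] The block $b$ is principal, $\X=\{(1,k)\}$ and $\Y=\{(P,k)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the twisted group algebras in \ref{good} have modules of dimension one. In general it suffices to find projective actions of $A_x$ on $W_x$ and $W_{\Omega(x)}$ with equal factor sets, for which each $\Br(v_aa)$ acts on both modules by the same scalar. We then take the sum of the spaces $\Hom_k(W_x,W_{\Omega(x)})$.

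In (ii), such actions are provided by the block isomorphism of character triples for $N\unlhd N\rtimes A$; see \cite[Conjecture B and Section 3]{MRR}. Indeed, that condition says that the factor sets agree and that all $N$-orbit sums act by equal scalars. In (iii), $A$ acts naturally on both modules, and $\Br(v_aa)$ acts by the augmentation of $v_a$.
\end{proof}

\begin{lemma}\label{cyclic}
If $p$ is odd, $N$ is the universal $p'$-cover of a simple group, and $b$ has nontrivial cyclic defect groups, then $b$ is dimension-good.
\end{lemma}

\begin{proof}
Lemma \ref{realised}(ii) applies by \cite{KS}. By \cite[Lemma 3.2 and Proposition 3.3]{HL}, every weight has degree at most the dimension of every simple module.
\end{proof}

The next result turns equalities of numbers into bimodules. Its first two steps are close in spirit to the character theory of $2$-representations \cite{GK}.

\begin{proposition}\label{kernel}
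Let $\X$ and $\Y$ be equinumerous systems with subsystems $\X_1$ and $\Y_1$. Suppose that each element of $\Y\setminus\Y_1$ lies in a system that is equinumerous with each of $|O||\X_1|$ pairwise disjoint subsystems of $\Y_1$. Then there is an invertible balanced bimodule $M$ from $\X$ to $\Y$ such that each $M\otimes W_x$ has length at most $|O|^3$, and has all its constituents in $\Y_1$ if $x\in\X_1$.
\end{proposition}

\begin{proof}
Let $\K$ be the complexified Grothendieck ring of balanced bimodules from the largest system to itself. A system $\X$ gives an idempotent $e_\X=[R_\X]$. Duality gives a conjugate-linear anti-involution $*$ that fixes these idempotents.

\emph{Step 1: $\K$ is semisimple.} Let $\chi^M_{y,x}$ be the Brauer character of $M_{y,x}$, extended linearly in $M$. Put $\tau(M)=\sum_x\sum_a\chi^M_{x,x}(a)$, with $a$ running over the $p$-regular elements of $O_x$. Then $\tau(\xi^*\xi)=\sum_{x,y}\sum_a|\chi^\xi_{y,x}(a)|^2$, with $a$ running over the $p$-regular elements of $O_{y,x}$. So $\xi^*\xi\ne0$ whenever $\xi\neq0$, which proves the claim.

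\emph{Step 2: for each $A$-orbit $o$ there is a pair $(\Gamma,c)$ such that $\dim e_{\mathcal Z}\K e_o=|\IBr(\Gamma,c\mid\mathcal Z)|$ for all systems $\mathcal Z$.} Fix $x\in o$. Choose a finite central extension $\hat A$ of $A_x$ that acts linearly and compatibly on $W_x$, and let $\hat A_0$ be the preimage of $A_0$. The algebra $\mathcal C=\bigoplus_{a\in\hat A_0}Z(B)v_aa$ acts on $W_x$, through $\Br$, by an $\hat A$-stable homomorphism $\omega:\mathcal C\to k$.

The functor $M\mapsto M\otimes W_x$ identifies the balanced bimodules from $o$ to $\mathcal Z$ with the $R_{\mathcal Z}\rtimes\hat A$-modules on which $\mathcal C$ acts by $\omega$. These are the modules of a crossed product of $R_{\mathcal Z}$ with $\hat A/\hat A_0$, and this crossed product is unchanged if $\hat A$ is replaced by a supplement to $\hat A_0$. A minimal supplement meets $\hat A_0$ inside its Frattini subgroup. So we may assume that $\hat A_0$ is nilpotent.

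Put $\Gamma=N\rtimes\hat A$. The quotient $\mathcal C/J(Z(B))\mathcal C$ is isomorphic to $k\hat A_0$, with $\omega$ as augmentation, and its principal block is a local algebra. Since $J(Z(B))$ is central and nilpotent, this block lifts uniquely to a block $c$ of $\mathcal C$. Then $c$ is $\Gamma$-stable, hence central in $k\Gamma$, and $\mathcal Cc$ is local. The image of $J(\mathcal Cc)$ is $\Gamma$-stable and centralises $\Lambda(N)$, so it generates a nilpotent ideal of $\Lambda(N,\Gamma)$. Therefore $\mathcal C$ acts by $\omega$ on a simple module exactly when $\Br(c)$ acts as the identity.

\emph{Step 3.} By Step 2 and duality,
\[\dim e_\X\K e_\X=\dim e_\Y\K e_\X=\dim e_\X\K e_\Y=\dim e_\Y\K e_\Y.\]
By Step 1 this says that $\sum_E(\dim e_\X E-\dim e_\Y E)^2=0$, where $E$ runs over the simple $\K$-modules. The same holds for any two equinumerous systems. For an orbit $o$ we have $\sum_E(\dim e_oE)^2=\dim e_o\K e_o\le|O|^2$, by \ref{good}.

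We claim that $\dim e_{\X_1}E\le\dim e_{\Y_1}E$ for every $E$. This is clear if $e_{\Y\setminus\Y_1}E=0$. Otherwise the hypothesis gives $\dim e_{\Y_1}E\ge|O||\X_1|\geq\dim e_{\X_1}E$.

Let $S$ run over the simple balanced bimodules from $\X$ to $\Y$, other than those from $\X_1$ to $\Y\setminus\Y_1$. By the claim, some $\sum t_S[S]$ induces bijections $e_\X E\to e_\Y E$ for all $E$. The product of the determinants of these maps is thus a nonzero polynomial in the $t_S$. It is homogeneous of degree $\sum_E\dim e_oE\le|O|^2$ in the variables belonging to each orbit $o\subseteq\X$. Choose a monomial $\prod t_S^{d_S}$ occurring in it. By the Combinatorial Nullstellensatz \cite{Alon}, the polynomial is nonzero at some integers $0\le t_S\le d_S$. Each $S\otimes W_x$ has length at most $|O|$, so $M=\bigoplus S^{\oplus t_S}$ is as required.
\end{proof}

\section{On tensor powers and proof of Theorem \ref{reduction}}\label{s3}

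Keep the notation of Section \ref{s2}, and assume that $N$ is quasisimple and that $b$ has positive defect. Let $L\unlhd\Gamma$ be a quotient of $N^n$ by a central $p'$-subgroup, in which $b^{\otimes n}$ has a nonzero image $b_L$. Assume that $\Gamma$ acts on $L$ through a homomorphism $\Gamma\to A\wr S_n$. A system $\X$ for $N$ gives a system $\X^n$ of product pairs for $L$.

\begin{proposition}\label{power}
Let $M$ be an invertible balanced bimodule from $\X$ to $\Y$, and let $c$ be a central idempotent of $k\Gamma b_L$. There is a bijection $\IBr(\Gamma,c\mid\X^n)\to\IBr(\Gamma,c\mid\Y^n)$ that sends each $W$ to a composition factor of
\[\Phi_M(W)=M^{\otimes n}\otimes_{R_\X^{\otimes n}}W.\]
\end{proposition}

\begin{proof}
Let $\Gamma$ act diagonally on $\Phi_M(W)$. The balancing condition for inner automorphisms makes this a $\Lambda(L,\Gamma)$-module. The functor $\Phi_M$ is exact on modules on which $\Lambda(L)$ acts through $R_\X^{\otimes n}$.

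We first show that $\Br(c)(m\otimes w)=m\otimes\Br(c)w$. The element $c$ is a sum of elements $vg$ that centralise $L$, with $v\in kLb_L=B^{\otimes n}$ and $g\in\Gamma$. Write $\Br(vg)=\beta g$.

If $v$ is not a unit, then a power of $vg$ is a nonunit of the centre of $B^{\otimes n}$, so $vg$ is nilpotent. Since $\beta g$ centralises $\Lambda(L)$, the component of $\beta$ in a simple factor of $R_\X^{\otimes n}$ or $R_\Y^{\otimes n}$ is zero, unless it is a unit and $g$ fixes that factor. So all these components vanish.

If $v$ is a unit, then $g$ is inner on $B^{\otimes n}$. It fixes each tensor factor, because $Z(B)\ne k$, and it is inner on each by the Krull--Schmidt theorem. Hence $\beta$ acts as a scalar multiple of some $\beta_{a_1}\otimes\dots\otimes\beta_{a_n}$, and the balancing condition gives $\beta g(m\otimes w)=m\otimes\beta gw$.

Next, choose balanced bimodules $M_0,M_1$ from $\Y$ to $\X$ and an integer $j\ge1$ such that $([M_0]-[M_1])/j$ is inverse to $[M]$. For a $\mathbb Z/2$-graded bimodule $T=T_0\oplus T_1$, define $\Phi_T$ using the sign rule for the action of $S_n$. The resulting map on Grothendieck groups, even part minus odd part, depends only on $[T_0]-[T_1]$. Indeed, a filtration of $T$ gives an equivariant filtration of $T^{\otimes n}$. Moreover, two equal summands of opposite parity form an acyclic complex, so they can be removed by the K\"unneth formula.

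Thus both composites of $\Phi_M$ with $\Phi_{M_0\oplus M_1}$ act as tensoring with the permutation module $(k^j)^{\otimes n}$. Its Brauer character has no zeros, so $\Phi_M$ is an isomorphism on rational Grothendieck groups. By the first part, it restricts to an isomorphism between the parts belonging to $c$. A nonzero term in the expansion of its determinant gives the bijection.
\end{proof}

Taking $n=1$, we see that two systems related by a realised bijection are equinumerous.

\begin{proof}[Proof of Theorem \ref{reduction}]
Let $c$ be a block of $kG$. We use induction on $|G:O_{p'}(Z(G))|$. The first three reductions are the usual ones \cite{NT,Sp,MRR}, and we record their effect on degrees.

Factoring out $O_p(G)$ changes neither simple modules nor weights, so assume that $O_p(G)=1$.

Suppose that $c$ covers a block of a normal subgroup with stabiliser $T<G$. Induction from the Fong--Reynolds correspondent gives bijections on simple modules and on classes of weights. It multiplies degrees by $|G:T|$ and by $|N_G(Q):N_T(Q)|\le|G:T|$ respectively. So assume that all blocks covered by $c$ are stable.

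Suppose that $c$ covers a block $e$ of defect zero of a noncentral normal subgroup $K$, which we may take to contain $O_{p'}(Z(G))$. Then $c$ corresponds to a block $c^*$ of a central extension $G^*$ of $G/K$ by a $p'$-group. Passing from $c^*$ to $c$ multiplies the dimensions of simple modules by $(\dim kKe)^{1/2}$. The isomorphisms of character triples above the Dade--Glauberman--Nagao correspondence give a bijection on classes of weights; see \cite{D80} and \cite[Section 5]{MRR}. It multiplies the degree of a weight with subgroup $Q$ by $(\dim\br_Q((kKe)^Q))^{1/2}$, which is no larger. So induction applies.

We may now assume that $G$ is nonabelian and that $F(G)$ is a central $p'$-group. Let $L$ be the product of a conjugacy class of components of $G$, and let $N$ be the universal $p'$-cover of one of them. The block of $L$ covered by $c$ is stable and has positive defect. So we are in the setting of Proposition \ref{power} with $\Gamma=G$.

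Take $\P$, $\Y$ and $M$ as in \eqref{eq:good}. Radical subgroups of direct products are direct products of radical subgroups, so $\P^n$ is a local datum for $L$, with system $\Y^n$. Restricting to $L$ and using \eqref{eq:good}, we get $\dim\epsilon_P\Phi_M(V)\le\dim V$ for all $V\in\IBr(G,c)$. Proposition \ref{power} therefore gives a bijection $\IBr(G,c)\to\IBr(G,c\mid\Y^n)$ that does not increase degrees. Every $P$ occurring in $\Y^n$ is nontrivial, so induction applies to the groups $N_G(P)/P$. Lemma \ref{datum} completes the proof.
\end{proof}

\section{On alternating groups and proof of Theorem \ref{alt}}\label{s4}

From now on $p$ is sufficiently large, and $C$ and $\gamma$ denote positive absolute constants that may change from line to line. Let $N=2.A_n$, $\X=\IBr(N,b)$ and $\Y=\Alp(N,b)$. By Lemma \ref{cyclic} we may assume that $b$ has combinatorial weight $w\ge2$. Let $\hat b$ be a block of $2.S_n$ covering $b$. We call $\hat b$ \emph{linear} if it comes from $S_n$, and \emph{spin} otherwise. Let $\kappa$ be its core or bar core, let $c=|\kappa|=n-pw$, and let $\theta$ be a character labelled by $\kappa$, of degree $f$. Write $P_j(w)$ for the number of $j$-tuples of partitions of total size $w$.

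\begin{void}\label{facts}\textbf{Known facts.} See \cite{AF,MO,Kl}.

(a) Every simple $\hat b$-module contains $\theta$ or its associate on restriction to $2.S_c$. This follows from \cite[Lemma 3.1]{HL}, since the same is true of the modules of the Brauer correspondent.

(b) The subgroup $Q$ of a weight has $c$ fixed points. On the remaining $pw$ points, its normaliser modulo $Q$ is $\bar N_Q=\prod_{\bf c}\GL_{\bf c}\wr S_{t_{\bf c}}$. Here ${\bf c}=(c_1,c_2,\dots)$ runs over compositions, $\GL_{\bf c}=\prod\GL_{c_i}(p)$, and $t_{\bf c}$ is the number of orbits of type $\bf c$, each of length $p^{|\bf c|}$. The weight character is a product of $\theta$ and characters of defect zero of these factors; in the spin case it is a twisted product of projective characters. So its degree is at most $2f|\bar N_Q|^{1/2}\le2f(p^ww!)^{1/2}$.

(c) In the linear case a weight assigns a $p$-core to each \emph{slot} $({\bf c},\eta)$, where $\eta$ is a linear twist of the Steinberg character of $\GL_{\bf c}$. Call the twist on the first factor the \emph{colour} of the slot. Each of the $p-1$ colours has $p^i$ slots with $|{\bf c}|=i+1$. By the theory of core towers, $P_j(w)$ weights use only $j$ given colours. Multiplication by the sign character interchanges the colours in pairs.

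(d) A linear block $\hat b$ has $P_{p-1}(w)$ simple modules. If $\kappa$ is self-conjugate and $w$ is even, then $P_{(p-1)/2}(w/2)$ of them are self-associate; otherwise none is. The self-associate ones give the $A$-orbits of length two on $\X$. In a spin block there are $P_{(p-1)/2}(w)$ orbits, all of the same length.
\end{void}

Here $|O|\le2$. Comparing the counts for $N$ and $2.S_n$ shows that $\X$ and $\Y$ have equally many orbits of each length. By Lemma \ref{realised}(i), it suffices to prove, for each orbit length and each $d>0$, that
\begin{equation}\label{eq:count}
\#\{\text{orbits in $\X$ of degree}\le fd\}\le\#\{\text{orbits in $\Y$ of degree}\le fd\}.
\end{equation}

\begin{lemma}\label{upper}
Inequality \eqref{eq:count} holds if $w\ge p^{100}$ and $\log d\ge w^{0.9}$.
\end{lemma}

\begin{proof}
We compare the orbits of degree greater than $fd$, which we call \emph{large}. There are three cases: linear of length one, linear of length two, and spin. Let $l(v)$ be $P_{p-1}(v)$, $P_{(p-1)/2}(v/2)$ or $P_{(p-1)/2}(v)$ respectively; in the second case we consider only even $v$ and $w$. The standard estimates for the partition function give $\log l(v)=\alpha\sqrt v+O(p\log w)$ for $v\le w$, where $\alpha\geq1$ depends on $p$ and on the case. Put $\mu=\log d/\log(pw)\ge w^{0.89}$.

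\emph{Large weights.} Call an orbit of $Q$ \emph{low} if its length lies in $[p,pw^{0.15}]$, and let $pv$ be the number of points in low orbits. There are at most $w^{0.85}$ longer orbits, so the degree is at most $2f(pw)^{v/2}\exp(w^{0.85}\log^2(pw))$. A large weight therefore has $v\ge\mu$.

The low factors $\GL_{\bf c}$, or their double covers, have $O(w^{0.16})$ characters of defect zero in all. A group $2.A_t$ with $t\le w$ has at most $w^{3p}$ such characters, since a core or bar core is determined by its abacus. By Clifford theory the low part can thus be chosen in $\exp(O(w^{0.17}\log w))$ ways. The remaining part has at most $l(w-v)$ possibilities. So there are no large weights if $\mu>w$, and otherwise their number of orbits is at most
\begin{equation}\label{eq:big}
\exp(\alpha\sqrt{w-\mu}+w^{0.2}).
\end{equation}
Assume that $\mu\le w$. For some $u\in[\mu/4,\mu/2]$ we shall find at least $\exp(\alpha\sqrt{w-u}-w^{0.2})$ large orbits in $\X$. This exceeds \eqref{eq:big}, since $\sqrt{w-u}-\sqrt{w-\mu}\ge w^{0.39}/4$.

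\emph{The first and third cases.} Let $\nu$ be the core $(p-1)\cdot(j,j-1,\dots,1)$ or the bar core $(1+(j-1)p,\dots,1+p,1)$, respectively. Choose $j$ so that $u=|\nu|\in[\mu/4,\mu/2]$; then $j\geq w^{0.4}$. All hook or bar lengths are at most $2pj$, so the corresponding projective simple module has dimension at least $u!/(2pj)^u\ge w^{u/3}$.

Take a character of the block with core $\kappa$ and weight $w-u$, induce it together with $p$ copies of this module, and project to $\hat b$. In terms of Schur functions or Schur $P$-functions, the label $\lambda$ goes to a nonzero multiple of $\lambda+p\nu$ plus lexicographically smaller terms. Here we use that $\lambda+p\nu$ again has core $\kappa$. So this map is injective.

Apply it to the $l(w-u)$ projective indecomposable modules, taken up to associates in the spin case. Their images involve the projective covers of at least $l(w-u)$ simple modules, counted in the same way. By reciprocity and \ref{facts}(a), each of these has dimension at least $2^{-p-2}fw^{pu/3}>2fd$. In the linear case we may have to discard the self-associate modules, which number at most $\exp(\alpha\sqrt w/2)$, and then divide by two. The required bound follows.

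\emph{The second case.} Record a self-conjugate partition by the arm lengths $a_1>a_2>\cdots$ of its diagonal boxes, called \emph{beads}. Put $\ell=(p-1)/2$, and call the partition \emph{admissible} if no bead is congruent to $\ell$ modulo $p$. For a self-associate character, let $\pi$ denote its self-conjugate part, reduced modulo $2$. Note that $\pi$ kills all characters $\chi+\chi\cdot{\rm sgn}$.

The images under $\pi$ of the self-associate projective indecomposable characters form a basis of the span of the admissible partitions. They lie in this span because projective characters of $A_n$ vanish on $p$-singular split classes. They are independent because the Cartan determinant is odd, so that the projective characters span an orthogonal direct summand over $\mathbb Z_{(2)}$. Finally, both sets are counted by the $p$-regular split classes.

Let $f_i^{(j)}$ be the divided powers of $i$-induction, and consider the folded operators
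\[F_0^{(j)}=f_0^{(2j)},\qquad F_i^{(j)}=f_i^{(j)}f_{-i}^{(j)}\quad(0<i<\ell),\qquad F_\ell^{(j)}=f_\ell^{(j)}f_{-\ell}^{(2j)}f_\ell^{(j)}.\]
They preserve projective characters, and by the Serre relations they commute with the sign twist. After applying $\pi$, the operator $F_i^{(j)}$ sends an admissible partition to the sum over all ways of moving $j$ beads $a$ with $a+1\equiv\pm i$ to the next admissible position, provided that position is free. Inadmissible terms cancel by the preceding paragraph. Suppose that the top $j$ beads of the lexicographically leading term of a sum are congruent. Then the appropriate operator gives a sum whose leading term is obtained by moving those beads.

Put $j=\lfloor w^{0.1}\rfloor$, take $u\in[\mu/4,\mu/2]$ even, and put $t=\lfloor u/4j\rfloor$. Of the $l(w-u)$ admissible partitions with core $\kappa$ and weight $w-u$, at most $(3pw)^j$ have fewer than $j$ beads. So at least $l(w-u)/2p^j$ of them share the residues of their top $j$ beads. For these we perform the following moves.
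\begin{enumerate}
\item[(1)] For $i=1,\dots,j-1$, advance the top $i$ beads until they are congruent to the next bead.
\item[(2)] Advance the top $j$ beads by $pt$.
\item[(3)] For $i=j-1,\dots,1$, advance the top $i$ beads until the $i$th regains its original residue.
\end{enumerate}
The core is unchanged, and the weight has grown by an even number at most $2j(t+2j)\le u$. Finally, advance the top bead by multiples of $p$ until the weight is $w$.

All these moves are effected by one monomial in the folded operators, and distinct partitions give distinct leading terms. Hence at least $l(w-u)/2p^j$ self-associate projective indecomposable modules occur in images, under this monomial, of projective modules of weight $w-u$. Replacing divided powers by ordinary powers multiplies all multiplicities by at least $j!^{\,t(p-1)}$, and gives a summand of the induction functor. So the corresponding simple modules have dimension at least $f\,j!^{\,t(p-1)}>2fd$.
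\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
It remains to prove \eqref{eq:count} outside the range of Lemma \ref{upper}. By \ref{facts}(b) we may assume that $d<2(p^ww!)^{1/2}$. So either $w<p^{100}$ or $\log d<w^{0.9}$, and in both cases $\log d\le51w\log p$.

A faithful simple module of $2.A_{pw}$ has dimension at least $2^{\lfloor pw/4\rfloor}$. By \ref{facts}(a), the left side of \eqref{eq:count} is therefore zero for a spin block.

Let $\hat b$ be linear, and let $D=D^\lambda$ be a simple $\hat b$-module with $\dim D\le2fd$. Then $d\ge1/2$. Put
\[m=n-\max(\lambda_1,\lambda^{\rm M}_1),\qquad \Lambda=\log(pwd),\qquad v=\Lambda/\log(pw)\le53w,\]
where $\lambda^{\rm M}$ is the Mullineux conjugate. We claim that
\begin{equation}\label{eq:level}
m\le Cv\log^2p.
\end{equation}

We first bound $f$. Put $m_0=c-\max(\kappa_1,\kappa_1')$. Then $f\le c^{m_0}$, and $c\le2m_0+p$ because $\kappa$ is a core. Suppose that $m_0>0$. Consider $C_3^a\times C_3^{a'}\le S_c\times S_{pw}$, generated by disjoint $3$-cycles, with $a=\lfloor c/3\rfloor$ and $a'=\lfloor pw/3\rfloor$.

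Let $x$ be the number of nontrivial coordinates of a random constituent of $\theta|_{C_3^a}$, chosen according to multiplicity. Then $x\le m_0$, since $\theta$ or its associate occurs in the permutation character on $m_0$-tuples. Also $\E x=\frac23a(1-\rho)$, where
\[\rho=\frac{\theta((123))}{f}=\frac{3\sum_{\square\in\kappa}{\rm cont}(\square)^2-3\binom c2}{c(c-1)(c-2)}.\]
Comparing contents with those of a single row gives $1-\rho\ge\gamma m_0/c$. Hence $x\ge\gamma m_0$ with probability at least $\gamma$.

By \ref{facts}(a), $D$ contains $\theta\otimes\zeta$ for a character $\zeta$ of $C_3^{a'}$, with $j$ nontrivial coordinates, say. Characters with equally many nontrivial coordinates are conjugate under $S_n$. Therefore
\[2d\ge\frac{\dim D}{f}\ge\E\left[2^j\binom{a+a'}{x+j}\Big/\binom ax\right]\ge\E\min\big((1+a'/a)^x,\,2^{a'}\big).\]
The last inequality follows from log-concavity in $j$, by checking $j=0$ and $j=a'$. Since $2^{a'}>Cd$, we get $m_0\log(1+pw/c)\le C\Lambda$. If $c\ge pw$, the left side is at least $pw/8$, which is impossible. So $c<pw$ and $m_0\le C\Lambda$.

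We now use the bound $\dim D\ge2^{m/2}$ of \cite[Theorem 5.1]{GLT}. If $w<p^{100}$, then $\log f\le C\Lambda\log p$ and $\Lambda\le Cv\log p$, which gives \eqref{eq:level}.

If $w\ge p^{100}$, then $\Lambda\le2w^{0.9}$ and $c\le Cw^{0.9}$. So $\log f\le m_0\log c\le C\Lambda$, and $m\le Cw^{0.9}$. Restrict $D$ to the group generated by $\lfloor n/2\rfloor$ disjoint transpositions. Each constituent has at most $m$ minus signs, after a sign twist if necessary. The image of a polytabloid shows that some constituent has at least $m/2$. Thus $\dim D\ge(n/3m)^{m/2}$, so $m\le Cv$. This proves \eqref{eq:level}.

In particular $m<n/5$. If $D$ were self-associate, each constituent just considered would have at most $m$ signs of each kind, which is impossible. So we need only consider orbits of length one, and we may assume that $d\ge1$.

Let $m$ now denote the integer part of the bound in \eqref{eq:level}, and put $u=\lfloor m/p\rfloor$. The block and $\lambda_1$ determine the core of $(\lambda_2,\lambda_3,\dots)$. So the left side of \eqref{eq:count} is at most $2(m+1)P_p(u)$.

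A Sylow subgroup with a linear character of any one colour gives a weight of degree $f$. This yields $(p-1)/2$ orbits of length one, which suffices if $m+1\le p/5$.

Otherwise $v\ge\gamma p/\log^2p$, and so $u'=17u+2\le\min(w,(v-1)/2)$. Put $j=\lfloor p/8\rfloor$, and choose $2j+1$ colours, no two of which are interchanged by the sign. Combine any weight of size $u'$ in the first $2j$ colours with a Sylow weight of size $w-u'$ in the last colour. The latter has fewer than $p$ orbits of each type. So the result has degree at most $fp^{u'}(p^{u'}u'!)^{1/2}\le f(pw)^{2u'}\le fd$. These weights give $P_{2j}(u')$ distinct orbits of length one. Using $16$-quotients,
\[P_{2j}(u')\ge P_j(u+2)P_j(16u)\ge\binom j2(u+1)P_{16j}(u)\ge2(m+1)P_p(u).\qedhere\]
\end{proof}

\section{On groups of Lie type and defect groups of bounded support}\label{s5}

Since $p$ is large, we may ignore exceptional Schur multipliers and the Tits group. Thus $N=G/Z(G)_p$, where $G={\bf G}^F$ and $\bf G$ is simple and simply connected. Let $q$ be the field parameter. We regard $b$ as a block of $G$, with defect group $D$, and put $\X=\IBr(N,b)$.

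\begin{lemma}\label{defining}
If $p$ is the defining characteristic, then $b$ is dimension-good.
\end{lemma}

\begin{proof}
For a simple module $V$, let $J$ be the union of the $F$-orbits of simple roots on which all coordinates of its highest weight equal $q-1$. Let $U_J$ be the unipotent radical of the corresponding parabolic subgroup. Then $V\mapsto(U_J,V^{U_J})$ is an equivariant bijection onto the weights \cite{Ca}, and it does not increase degrees.

A projective action of $A_V$ on $V$ induces one with the same factor set on the direct sum of the spaces $V^Q$, for $Q$ conjugate to $U_J$. If $a\in A_0$, then $\br_D(v_aa)\ne0$. So $a$ centralises the Sylow subgroup $D$, up to an inner automorphism, and hence $a$ is inner by \cite[Corollary 3.1.4]{GLS}. The criterion in the proof of Lemma \ref{realised} shows that the bijection is realised.
\end{proof}

From now on $p$ is not the defining characteristic. By Lemma \ref{cyclic}, we assume that $D$ is noncyclic. We use two known estimates. By \cite{LS}, nontrivial simple $kG$-modules have dimension at least $q^\gamma$, and at least $q^{n/5}$ if $G$ is classical of dimension $n\ge20$. By \cite[Theorem A]{LT}, an irreducible ordinary character of a quasisimple group of Lie type satisfies $|\chi(g)|\le\chi(1)^{1-\gamma\log|g^G|/\log|G|}$. For a classical group of dimension $n\geq 20$, a nontrivial $\chi$ and a noncentral $g$, this gives
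\begin{equation}\label{eq:LT}
|\chi(g)|/\chi(1)\le\chi(1)^{-\gamma/n}\le q^{-\gamma/5}.
\end{equation}
We also need a modular estimate. Character ratios of this kind were studied in \cite{Gl,GM}; we prove the form required here.

\begin{lemma}\label{eigen}
Fix $\delta>0$ and a bound on the rank, and suppose that $G$ is not a Suzuki or Ree group. Let $y\in G$ be a semisimple element that commutes with a nontrivial unipotent element and has order at least $q^\delta$ modulo $Z(G)$. For large $q$, every eigenspace of $y$ on a nontrivial simple $kG$-module $V$ has dimension at most $q^{-\gamma}\dim V$. Here the constants depend on $\delta$ and on the bound on the rank.
\end{lemma}

\begin{proof}
Let $\phi$ be the Brauer character of $V$ divided by $\dim V$. Let $U={\bf U}^F$ be the unipotent radical of a Borel subgroup $B_G$. The group $Z({\bf U})^F$ is a product of one or two root subgroups of order $q$. Let $X$ be one of them, and put $S=\langle X,X^-\rangle\cong\SL_2(q)$.

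A nontrivial simple $kS$-module $Y$ has $\dim Y\ge(q-1)/2$ and $\dim Y^X\le2$. Also $\dim H^1(S,Y)\le1$, because the Sylow $p$-subgroups of $S$ are cyclic. The module $V/V^S$ has no $S$-fixed points, so it has at most as many trivial composition factors as nontrivial ones. Hence $\dim V^X/V^S\le C\dim V/q$.

The function $g\mapsto\dim V^X/(V^X\cap gV^X)$ is subadditive. It vanishes on $B_G$ and is at most $C\dim V/q$ on $S$. Now $B_G$ and $S$ generate $G$, in boundedly many steps by the Bruhat decomposition. So the function is at most $C\dim V/q$ on all of $G$. Boundedly many conjugates of $X$ generate $G$ by \cite{GS}, and $V^G=0$. Therefore $\dim V^X\le C\dim V/q$.

Averaging over the torus and using the bound for Gauss sums, we get $|\phi(u)|\le Cq^{-1/2}$ for $1\ne u\in Z({\bf U})^F$. For any $u\in U$ we have $|\phi(u)|^2\le\E_{v\in U}\phi([u,v])$. This follows by convexity, since equality holds for normalised irreducible characters of $U$. If $u\notin Z({\bf U})$, then $[u,v]=1$ with probability at most $C/q$. Induction along the upper central series gives $|\phi(u)|\le q^{-\gamma}$ for all unipotent $u\ne1$.

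By the Borel--Tits theorem, $y$ normalises the unipotent radical $R$ of a proper parabolic subgroup. Let $\tau$ be a composition factor of $V|_{R\langle y\rangle}$. Then $\tau|_R=\tau_1\oplus\dots\oplus\tau_t$, with distinct simple summands permuted cyclically by $y$. An eigenspace $E_\tau$ of $y$ on $\tau$ embeds in an eigenspace of $y^t$ on $\tau_1$. So
\[(\dim E_\tau)^2\le\dim\Big(\bigoplus_i\End_k(\tau_i)\Big)^{\langle y\rangle}=\tau_1(1)\,\E_{x\in\langle y\rangle,\,u\in R}\,\tau([u,x]).\]
For the equality, note that $\bigoplus\End_k(\tau_i)$ is a summand of the permutation module $kR$, so the dimension of its fixed space can be computed in characteristic zero.

Sum over $\tau$ and apply the Cauchy--Schwarz inequality. An eigenspace on $V$ then has dimension at most $(\E\,\phi([u,x]))^{1/2}\dim V$. A noncentral $x$ has $|R:C_R(x)|\ge q$, so $[u,x]=1$ with probability at most $q^{-\delta}+q^{-1}$. The lemma follows.
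\end{proof}

If $G$ is classical, let $\V$ be its natural module, of dimension $n$, and let $H$ be the full isometry group of $\V$. In the linear case $H=\GL(\V)$. We view $p$-subgroups of $G$ as subgroups of $H$. For a radical subgroup $Q$ of $G$, the group $\tilde Q=O_p(N_H(Q))$ is radical in $H$, has the same normaliser as $Q$, and meets the image of $G$ in $Q$. Put
\[\V_+=[\V,\tilde D],\qquad\V_0=C_\V(\tilde D),\qquad n_+=\dim\V_+,\qquad c=\dim\V_0,\]
and let $G_0\le G$ be the subgroup that acts trivially on $\V_+$ and preserves $\V_0$.

\begin{proposition}\label{bounded}
Fix $n_0$. If $p$ is large in terms of $n_0$, and either $G$ is exceptional or $n_+\le n_0$, then $b$ is dimension-good.
\end{proposition}

\begin{proof}
In this proof the constants depend on $n_0$. The group $D$ is abelian, $N=G$, $q\ge p^\gamma$, and $C_{\bf G}(D)$ is a Levi subgroup. Let $\lambda$ be the simple module of a root of $b$ in $C_G(D)$. All weights have subgroup $D$ and degree at most $|N_G(D):C_G(D)|\dim\lambda\le C\dim\lambda$. By \cite[Lemma 3.1]{HL}, $\lambda$ embeds in every $V\in\X$. We claim that
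\begin{equation}\label{eq:slack}
\dim V\ge q^\gamma\dim\lambda\qquad\text{for every nontrivial }V\in\X.
\end{equation}

If $C_{\bf G}(D)$ is a torus, this follows from \cite{LS}. That case includes the Suzuki and Ree groups, since $D$ is noncyclic. Suppose that it is not a torus and that the rank is bounded. Its connected centre has dimension at least two. So it contains an element $y\in G$ of order at least $q^\gamma$ modulo $Z(G)$. Since $\lambda$ lies in an eigenspace of $y$, Lemma \ref{eigen} gives \eqref{eq:slack}.

Now let $G$ be classical with $n$ large in terms of $n_0$. If $G_0$ acts trivially on $\lambda$, then $\dim\lambda\le q^C$ and \cite{LS} applies. Otherwise let $G_1\le G$ be the classical subgroup on the sum of $\V_+$ and a nondegenerate six-dimensional subspace of $\V_0$. Choose a root subgroup $X\le G_0\cap G_1$. Choose $y$ as before, acting trivially on $\V_0$, so that $y\in G_1$.

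Intersect $\lambda$ with a composition series of $V|_{G_1}$. The nontrivial factors contribute at most $q^{-\gamma}\dim V$ to $\dim\lambda$, by Lemma \ref{eigen}. The trivial factors contribute at most $\dim\lambda^X\le\frac12\dim\lambda$, by \eqref{eq:LT}. This proves \eqref{eq:slack}.

If $b$ is principal, match the trivial module with $(D,k)$ by Lemma \ref{realised}(iii), and remove both. The remaining systems are equinumerous. Outside type $A$ we have $|O|\le C\log q$. So Proposition \ref{kernel}, with $\X_1=\varnothing$ and $\Y_1=\Y$, together with \eqref{eq:slack} gives \eqref{eq:good}.

For linear and unitary groups there is a realised bijection, by \cite[Theorem 1]{FLZ} and Lemma \ref{realised}(ii). Realised bijections can be restricted, inverted and composed. So in the principal block we may arrange that $k$ goes to $(D,k)$. Then \eqref{eq:slack} again gives \eqref{eq:good}.
\end{proof}

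\section{On classical groups and proof of Theorem \ref{lie}}\label{s6}

It remains to treat classical groups with $n_+>n_0$, where $n_0$ is a large absolute constant. We begin with three lemmas that do not involve the block. In the linear case every subspace counts as totally singular, and $W^\perp$ means $\V$. For a totally singular subspace $W$, let $K_W=R_W\rtimes\SL(W)\le G$, where $R_W$ is the unipotent radical of the stabiliser of $W$. Note that $K_{W'}\le K_W$ if $W'\le W$.

\begin{lemma}\label{fixed}
Let $1\le j\le n/C$. There is a totally singular subspace $W$, of codimension at most $Cj$ in a maximal one, such that every nonzero $kG$-module of dimension at most $q^{jn}$ has a trivial direct summand on restriction to $K_W$. At most $n^3q^{Cj^2}$ simple $kG$-modules have dimension at most $q^{jn}$.
\end{lemma}

\begin{proof}
Start with a maximal $W$. Suppose that $Y$ is a nonzero summand of the restriction to $K_W$, that $d=\dim W\ge n/3$, and that $R_W$ acts nontrivially on $Y$. The group $R_W$ has a central subgroup of forms, trivial in the linear case, with quotient $\Hom(W^\perp/W,W)$. Take the first of these two layers that acts nontrivially, and a nontrivial character $\chi$ of it that occurs in $Y$. Then $\chi$ is an alternating, quadratic or hermitian form on $W$, or a linear map defined on $W$.

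Let $W'$ be the radical or kernel of $\chi$, of codimension $i\ge1$. The $\SL(W)$-orbit of $\chi$ has size at least $q^{id/8}$. For $i\le d/2$ this follows by counting the conjugates of $W'$, and otherwise by considering the action of $\SL(W/W')$. The group $K_{W'}$ fixes $\chi$. So the $\chi$-eigenspace is a $K_{W'}$-summand of dimension at most $q^{-id/8}\dim Y$.

If $R_W$ acts trivially but $\SL(W)$ does not, first replace $W$ by a hyperplane, whose unipotent radical then acts nontrivially. By the bound on the dimension, this process stops within codimension $48j$. It stops only when $K_W$ acts trivially. After shrinking $W$ and conjugating, one subspace works for all modules.

Each simple module in question is now both a quotient and a submodule of $k[G/K_W]$. So their number is at most $|K_W\backslash G/K_W|$. The stabiliser of $W$ has at most $n^3$ double cosets and contains $K_W$ with index at most $q^{Cj^2}$.
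\end{proof}

\begin{lemma}\label{bochert}
Let $T\le S_h$ with $h\le r$, and put $t_0=\max(8,\sqrt r)$. Let $T_0$ be the product of the maximal subgroups ${\rm Alt}(\Omega)\le T$ with $|\Omega|\ge t_0$. Then $|T:T_0|\le C^r|S_h:T|^5$.
\end{lemma}

\begin{proof}
The $3$-cycles in $T$ generate the product of the alternating groups on the classes of a partition, with $h'$ classes, say. A transversal supports no $3$-cycle of $T$. By Bochert's classical argument, it has a subset of size at least $h'/2$ that supports no nontrivial element of $T$. So $h'!\le2^h|S_h:T|^2$.

Let the classes of size less than $t_0$ contain $h''$ points, and let $\Pi$ be the product of the factorials of their sizes. Then $h''!\le|S_h:T|\,h'!\,\Pi$ and $\Pi^2\le t_0^{2h''}\le\exp(t_0^2)\,h''!$. Hence $\Pi\le C^r|S_h:T|\,h'!$. Finally $|T:T_0|\le2^hh'!\,\Pi$.
\end{proof}

\begin{lemma}\label{supply}
Let $t$ be large. Fix a central character of $2.A_t$ and an orbit length, one or two. There are at least $\exp(t^{1/3})$ orbits of $S_t$ of that length on the simple modules with that central character and dimension at most $4^t$.
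\end{lemma}

\begin{proof}
Choose any set of odd integers prime to $p$ in $[5,t^{0.4}]$. Adjoining a suitable subset of $\{1,3\}$ and one large part, we obtain a partition $\lambda$ of $t$ into distinct parts prime to $p$, whose large part has any prescribed parity. This gives at least $2^{t^{0.4}/3}$ partitions for each parity.

If the large part is odd, take the character with diagonal hooks $\lambda$, or the spin character labelled by $\lambda$. Form the difference of its two constituents on $2.A_t$. If the large part is even, take the characteristic function of the class $\lambda$ of $S_t$, or the difference of the two associate spin characters labelled by $\lambda$.

Each of these functions is nonzero and supported on cycle type $\lambda$. Each is a combination of characters whose labels have all but $t^{0.8}$ boxes in one hook or row; for the characteristic function this is the Murnaghan--Nakayama rule. These characters have degree at most $4^t$.

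The functions for different $\lambda$ are independent on $p$-regular elements. Those of the first kind lie in the span of the differences of conjugate Brauer characters of $2.A_t$ of degree at most $4^t$. Those of the second kind lie in the span of the differences of associate Brauer characters of $2.S_t$ of degree at most $4^t$. These spans count the orbits of length two and of length one respectively.
\end{proof}

\begin{void}\textbf{The local datum.}
Let $e$ be the least dimension of a nondegenerate subspace with an isometry of order $p$. A homogeneous element of order $p$ without fixed vectors on a space of dimension $er$ has centraliser $\GL^\pm_r(q_1)$. Here $p\mid q_1\mp1$ and $q^{e/2}\le q_1\le q^e$.

By \cite{AF,An}, a radical subgroup of $H$ is a direct product of groups $R\wr A_{\bf c}$ acting on orthogonal summands, where $A_{\bf c}$ is an iterated wreath product of elementary abelian groups. The group $R=R_{m,\alpha,g}$ is a central product of a cyclic group and, if $g>0$, an extraspecial group $p^{1+2g}$ of exponent $p$. It acts on a space of dimension $emp^{\alpha+g}$, where it has centraliser $\GL_m^\pm(q_1^{p^\alpha})$ and outer automiser of order at most $2ep^\alpha|{\rm Sp}_{2g}(p)|$. (For all $q$, the symplectic and orthogonal cases follow from the linear and unitary ones by passing to the centraliser of $\Omega_1Z(Q)$.)

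The product of all the copies of the groups $R$ is the \emph{base}, which is again radical. The spaces on which the copies act are its \emph{components}. Let $Z$ be the part of $\Omega_1$ of the centre of the base that lies in $G$; it has index at most $p$. A $p$-element $x$ normalising the base either fixes all components and centralises $Z$, or has a Jordan block of size at least $p-1$ on $Z$. In the second case $[Z,x,x,x]\ne1$.

Let $\P$ be the set of radical subgroups of $G$ of nilpotency class at most two. For $P\in\P$, the commutator test shows that $\tilde P$ is its own base. Also $\tilde P=Z(\tilde P)P$, and $Z(\tilde P)\le O_p(C_H(P))$ is central in $C_H(P)$. Hence $C_H(P)=C_H(\tilde P)$. Let $K(P)$ be the kernel of the action of $N_G(P)$ on the components of $\tilde P$.

If $Q$ is attached to $P$, the test shows that $P$ is the largest normal subgroup of $Q$ of class at most two. So $P$ is unique. If $Q$ is radical, let $P$ be the part of the base of $\tilde Q$ that lies in $G$. Then $P\in\P$, and $P$ is characteristic in $Q$ for the same reason. The elements of $Q\setminus P$ do not centralise $\Omega_1Z(P)$, so $Q\cap K(P)=P$. Thus the images in $N$ form a local datum. Let $\Y$ be its system. It has no pair with trivial subgroup, because $b$ has positive defect.
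\end{void}

\begin{void}\textbf{The block.}
Write $n_+=er$. There is $z\in Z(D)$ whose centraliser in $H$ is the product of the isometry group of $\V_0$ and a group $L=\GL_r^\pm(q_1)$ acting on $\V_+$. In type $A$ with $e=1$, take $z=1$. We view $L'=\SL_r^\pm(q_1)$ as a subgroup of $G$.

Let $(\langle z\rangle,b_z)$ be contained in a fixed maximal $b$-Brauer pair with subgroup $D$. The block $b_z$ has defect group $D$, so it covers a character $\theta$ of $G_0$ of defect zero. It also covers a block of $L'$ lying under a block of $L$.

Since $p\mid q_1\mp1$, the blocks of $L$ are labelled by the classes of semisimple $p'$-elements $s$, and a defect group is a Sylow $p$-subgroup of $C_L(s)$. The same holds for centralisers of $p$-subgroups of $L$, and the Brauer homomorphism preserves the $L$-class of $s$; see \cite{FS,Br}. All character degrees in the block labelled by $s$ are divisible by the part of $|L:C_L(s)|$ prime to $q$.

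We write $o(r)$ for a quantity at most $\varepsilon r$, where $\varepsilon$ can be made as small as we wish by enlarging $n_0$ and $p$. Each of $C^r$, $e^r$, $q^C$ and $|O|^3$ is $q_1^{o(r)}$.

As in \cite[Lemma 3.1]{HL}, we have $b_zV\ne0$ for all $V\in\X$, since $\br_D(bb_z)\ne0$. A simple $kL$-module has at most $r$ constituents on $L'$. Writing $\bf L$ for the algebraic group underlying $L$, we get
\begin{equation}\label{eq:V}
\dim V\ge\theta(1)\,q_1^{(\dim{\bf L}-\dim C_{\bf L}(s))/2-o(r)}\qquad(V\in\X).
\end{equation}
\end{void}

We supplement \eqref{eq:V} using a notion of rank in the style of Howe; see \cite{GH}. Suppose that $c\ge20$, and let $\F$ be the field over which $\V$ is defined. Put $a_0=\lfloor c/5\rfloor$ and $a_1=\lfloor n_+/5\rfloor$. Choose totally singular subspaces $X_0\oplus Y_0\le\V_0$ and $X_1\oplus Y_1\le\V_+$ with $\dim X_i=\dim Y_i=a_i$. They give an abelian unipotent subgroup $E=\Hom(X_0\oplus X_1,Y_0\oplus Y_1)$ of $G$, containing $E_i=\Hom(X_i,Y_i)$. Its characters are square matrices over $\F$, and those of equal rank are conjugate under $G$. Let $\pi_j$ be the proportion of $\theta|_{E_0}$ made up of characters of rank at least $j$.

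\begin{lemma}\label{rank}
\begin{enumerate}
\item[\rm(i)] If $c\geq20$ and $1\le j\le a_1/2$, then $\dim V\ge\pi_j\theta(1)q^{a_1j/3}$ for all $V\in\X$.
\item[\rm(ii)] If $c\ge50j$ and $\pi_j\le1/2$, then $\theta(1)\le q^{Cjc}$.
\item[\rm(iii)] For any $c$, every nontrivial $V\in\X$ satisfies $\dim V\ge\theta(1)q_1^{r/20}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The module $V$ contains $\theta\otimes\zeta$ for some character $\zeta$ of $E_1$. So it suffices to show that a random matrix of any fixed rank $\rho\ge j$ has its $E_1$-corner equal to $\zeta$ with probability at most $q^{-a_1j/3}$.

Write the matrix as a product of two independent random matrices of inner dimension $\rho$, conditioned to have rank $\rho$. Dropping the conditioning costs a factor at most $16$. The corner is then $YZ$, with $Y$ and $Z$ uniformly random. Given $Y$, it equals $\zeta$ with probability at most $|\F|^{-a_1{\rm rk}\,Y}$. The first $j$ columns of $Y$ have rank $i$ with probability at most $4|\F|^{-(a_1-i)(j-i)}$. Summing over $i$ gives the bound $C(j+1)|\F|^{-a_1j/2}$, which suffices.

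(ii) Let $t=x\otimes y\in E_0$, with $x$ and $y$ uniformly random. A character of rank $i$ has mean $|\F|^{-i}$ at $t$. So $\theta(t)/\theta(1)$ has mean at least $|\F|^{-j}/2$. Also $t$ is trivial with probability at most $2|\F|^{-a_0}$. Hence some $t\ne1$ has $|\theta(t)|/\theta(1)\ge|\F|^{-j}/4$. Now apply \eqref{eq:LT}.

(iii) If $c<20$ or $\theta$ is trivial, use $\dim V\ge q^{n/5}$. Otherwise \eqref{eq:LT} gives $\pi_1\ge\gamma$, and (i) applies with $j=1$.
\end{proof}

\begin{void}\label{pairs}\textbf{The degree of a pair.}
Let $(P,U)\in\Y$, let $h\le r$ be the number of components of $\tilde P$, and put $K=K(P)$. Choose a simple constituent $\eta$ of $U|_K$. Let $T\le S_h$ be the image of its inertia group. Let $T_0=\prod A_{t_i}$ be as in Lemma \ref{bochert}, with preimage $K_0$ in $N_G(P)$.

The module $\eta$ extends uniquely to a module $\hat\eta$ of the pullback of $K_0$ to $\prod2.A_{t_i}$. So $U$ lies over a $kK_0$-module $\hat\eta\otimes\bigotimes D_i$, where each $D_i$ is a simple module of $2.A_{t_i}$. Put $\delta(U)=\prod\dim D_i\le h!$.

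Since $U$ is projective for $PC_G(P)/P$, it lies over a block of $C_G(P)$ with defect group $Z(P)$. After conjugating, the resulting Brauer pair lies in the chosen maximal one. Then $z\in C_D(P)\le P\le D$.

We may therefore take $s\in C_L(P)$ so that $\eta$ lies over a block of $C_{L'}(P)$ covered by the block of $C_L(P)$ labelled by $s$. The covered blocks of the factors $\SL_m^\pm$ of $C_L(P)$ have central defect groups. Hence $s$ is regular in $C_L(P)$.

Over $\overline\F_q$, decompose the natural module of $L$ into $\tilde P$-isotypic summands. Let the $j$th summand consist of $m_j$ copies of a simple module of dimension $d_j$. Then $s$ has $m_j$ distinct eigenvalues on its multiplicity space. Put two different summands in the same \emph{cluster} if both have multiplicity one and $s$ has the same eigenvalue on them. Let $r-\nu$ be the largest total dimension of a cluster, and put
\[\sigma=\sum_j(m_j^2-1),\qquad\Delta=\dim{\bf L}-\dim C_{\bf L}(s)-\sigma.\]
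\end{void}

\begin{lemma}\label{compare}
In the notation of \ref{pairs} we have $\Delta\ge r\nu/4$ and
\begin{equation}\label{eq:U}
\dim U\le\theta(1)\,q_1^{\sigma/2+o(r)}\,r^{6\nu}\,\delta(U).
\end{equation}
For every nontrivial $V\in\X$ we have $\delta(U)\dim V\ge q_1^{(r+\Delta)/30}|O|^3\dim U$.
\end{lemma}

\begin{proof}
If $s$ is central in $L$, then $\sigma=\nu=\Delta=0$. We claim that otherwise $\Delta\ge r\max(\nu,1)/4$.

The number $\dim{\bf L}-\dim C_{\bf L}(s)$ counts ordered pairs of eigenbasis vectors with different eigenvalues. The $j$th summand contributes $d_j^2m_j(m_j-1)$. An ordered pair of summands in different clusters contributes at least
\[d_jd_{j'}\max\big(1,\ m_jm_{j'}-\min(m_j,m_{j'})\big).\]
This is at least $(m_j-1)+(m_{j'}-1)$, and also at least $\frac12d_jm_jd_{j'}m_{j'}$. If there are several clusters, half of these cross terms cover $\sum(m_j-1)$, and the other half gives $\Delta\ge r\nu/4$.

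If there is one cluster, then there is one summand, with $m_1\ge2$. Here $d_1\ge p$; otherwise $P$ would be central in $L$, and $D=P$ would be cyclic. So $\Delta\ge r^2/4$. This proves the claim.

Consider the normal subgroup of $K$ generated by $P$, $G_0$, the factors $\SL_m^\pm$ of $C_L(P)$, and the preimage of $Z(C_L(P))$. By the bounds on the automisers, it has index $q_1^{o(r)}$. The last of these groups has an abelian subgroup of index at most $C^h$. A simple module of a factor $\SL_m^\pm$ has dimension at most the square root of its order. Hence $\dim\eta\le\theta(1)q_1^{\sigma/2+o(r)}$.

Next we show that $|S_h:T|\le r^\nu q_1^{o(r)}$. This is clear for bounded $r$, and also if $h\le\nu+1$. Otherwise a largest cluster consists of summands of multiplicity one, and all but at most $\nu$ components meet it. Among those components, the ones with equal parameters $(\alpha,g)$ are permuted by a full symmetric group inside $N_{C_L(s)}(P)$. There are at most $C^r$ sequences of parameters with $\sum p^{\alpha+g}\le r$. So the derived group $J\le L'$ of $N_{C_L(s)}(P)$ has an image of index at most $r^\nu C^r$ in $S_h$.

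The group $J$ centralises $G_0$ and fixes the block of $C_L(P)$ labelled by $s$, which has only one simple module. So the $J$-orbit of $\eta$ has size at most $(q_1+1)|K:PG_0C_{L'}(P)|\le q_1^{2+o(r)}$. This proves the bound on $|S_h:T|$.

Clifford theory gives $\dim U\le|S_h:T|\,|T:T_0|\,\delta(U)\dim\eta$, so Lemma \ref{bochert} yields \eqref{eq:U}. For the last assertion, compare \eqref{eq:U} with \eqref{eq:V} if $s$ is noncentral, and with Lemma \ref{rank}(iii) if $s$ is central.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lie}]
Fix $n_0$ large enough for the estimates of this section. By Lemmas \ref{cyclic} and \ref{defining} and Proposition \ref{bounded}, we need only treat the present case.

Call $(P,U)\in\Y$ \emph{light} if $|O|^3\dim U\le\dim V$ for all nontrivial $V\in\X$, and \emph{heavy} otherwise. If $b$ is principal, match the trivial module with the pair $(P,k)$, where a Sylow subgroup is attached to $P$, and remove both. The remaining systems are equinumerous. Let $\Y_1$ be the system of the remaining light pairs. If there are no heavy pairs, Proposition \ref{kernel} completes the proof.

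\emph{Heavy pairs have moderate degree.} Let $(P,U)$ be heavy. Lemma \ref{compare} gives $r^r\ge h!\ge\delta(U)>q_1^{(r+\Delta)/30}$. Hence
\[q_1\le r^{30},\qquad e\le C\log r,\qquad\nu\le C\log r,\qquad h\ge r/\log r.\]
In particular, $r$ is large because $p$ is large. As $h>\nu+1$, a largest cluster has all multiplicities equal to one, so $\sigma\le\nu^2$. By \eqref{eq:U}, $|O|^3\dim U\le\theta(1)r^{Cr}$.

Since the pair is heavy, some $V\in\X$ has $\dim V\le\theta(1)r^{Cr}$. We deduce that $c\le C\log r$. If $c$ were larger, Lemma \ref{rank}(i) would give $\pi_j\le1/2$ for some $j\le C\log r$, and Lemma \ref{rank}(ii) would give $\theta(1)\le q^{Cjc}$. Apply Lemma \ref{fixed} to $G_0$ and the projective module $\theta$. A trivial summand of a projective module forces $p\nmid|\SL(W)|$. So $\dim W\le e$, and thus $c\le C(j+e)\le C\log r$ after all.

Consequently $n\le Cr\log r$, and there is an absolute constant $C_1$ such that every heavy pair satisfies $|O|^3\dim U\le q^{C_1n\log r}$. Let $\X_1$ consist of the nontrivial $V\in\X$ of dimension at most $q^{C_1n\log r}$. By Lemma \ref{fixed},
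\begin{equation}\label{eq:few}
|O||\X_1|\le\exp(C\log^3r).
\end{equation}

\emph{Heavy pairs have many light substitutes.} Let $(P,U)$ be heavy and put $\mathcal D=\bigotimes D_i$. Then $T_0\neq1$. There are at most $\sqrt r$ factors $A_{t_i}$, and each $t_i$ is at least $\sqrt r$.

For each value of $t$, map the $S_t$-orbits of the $D_i$ with $t_i=t$ injectively and equivariantly to orbits supplied by Lemma \ref{supply}, preserving central characters. This gives a module $\mathcal D'=\bigotimes D_i'$. We can make at least $\exp(r^{1/7})$ such choices with disjoint images.

Let $\Y_{\mathcal D}$ be the system of all pairs lying over $A$-conjugates of $(P,\hat\eta\otimes\mathcal D)$, and define $\Y_{\mathcal D'}$ in the same way. The systems $\Y_{\mathcal D'}\subseteq\Y$ are pairwise disjoint. Their members have $\delta\le4^r$, so they are light by Lemma \ref{compare}. At most one of these systems contains the removed pair.

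We show that $\Y_{\mathcal D}$ and $\Y_{\mathcal D'}$ are equinumerous. The modules $\mathcal D$ and $\mathcal D'$ have the same stabiliser in $\Aut(T_0)$. It is a product of wreath products of groups $A_t$ and $S_t$ with symmetric groups. Since $S_t/A_t$ is cyclic, this stabiliser acts projectively on $\mathcal D$ and $\mathcal D'$ with the same factor set, extending the actions of $T_0$.

Let $\Gamma$ be an overgroup of $N$, and work with the images of our subgroups in $N$. The modules $\hat\eta\otimes\mathcal D$ and $\hat\eta\otimes\mathcal D'$ have the same inertia group $I$ in $N_\Gamma(P)$. Clifford theory gives a bijection between the simple $kI$-modules over them, of the form
\[\hat\eta\otimes\mathcal D\otimes S\ \longmapsto\ \hat\eta\otimes\mathcal D'\otimes S.\]
We have $C_N(P)\le K$, since $C_N(P)$ is a $p$-group modulo the image of $C_G(P)$ and the commutator test applies. So $C_I(P)$ centralises $T_0$, and it acts only on $\hat\eta\otimes S$, in the same way on both sides. A central idempotent of $k\Gamma$ acts on the induced simple $kN_\Gamma(P)$-modules through its truncation to $C_I(P)$. So the bijection respects all such idempotents, as required.

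By \eqref{eq:few}, the hypothesis of Proposition \ref{kernel} holds. The resulting bimodule satisfies \eqref{eq:good}. For $V\in\X_1$ this is because only light pairs occur in $M\otimes V$. For the other nontrivial $V$ it is because $\dim V\ge|O|^3\dim U$ for every pair $(P,U)$.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{Alon} N. Alon, Combinatorial Nullstellensatz, Combin. Probab. Comput. 8 (1999).
\bibitem{Alp} J. L. Alperin, Weights for finite groups, Proc. Sympos. Pure Math. 47 (1987).
\bibitem{AF} J. L. Alperin, P. Fong, Weights for symmetric and general linear groups, J. Algebra 131 (1990).
\bibitem{An} J. An, Weights for classical groups, Trans. Amer. Math. Soc. 342 (1994).
\bibitem{Br} M. Brou\'e, Les $\ell$-blocs des groupes $GL(n,q)$ et $U(n,q^2)$ et leurs structures locales, Ast\'erisque 133--134 (1986).
\bibitem{Ca} M. Cabanes, Brauer morphism between modular Hecke algebras, J. Algebra 115 (1988).
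\bibitem{D73} E. C. Dade, Block extensions, Illinois J. Math. 17 (1973).
\bibitem{D80} E. C. Dade, A correspondence of characters, Proc. Sympos. Pure Math. 37 (1980).
\bibitem{FLZ} Z. Feng, Z. Li, J. Zhang, Morita equivalences and the inductive blockwise Alperin weight condition for type $\mathsf A$, arXiv:2104.02539.
\bibitem{FS} P. Fong, B. Srinivasan, The blocks of finite general linear and unitary groups, Invent. Math. 69 (1982).
\bibitem{GK} N. Ganter, M. Kapranov, Representation and character theory in 2-categories, Adv. Math. 217 (2008).
\bibitem{Gi} E. Giannelli, McKay bijections and character degrees, preprint (2025).
\bibitem{Gl} D. Gluck, Character value estimates for non-semisimple elements, J. Algebra 155 (1993).
\bibitem{GM} D. Gluck, K. Magaard, Cross-characteristic character and fixed point space ratios for groups of Lie type, J. Algebra 204 (1998).
\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, The Classification of the Finite Simple Groups, Number 3, Amer. Math. Soc., 1998.
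\bibitem{GLT} R. Guralnick, M. Larsen, P. H. Tiep, Representation growth in positive characteristic and conjugacy classes of maximal subgroups, Duke Math. J. 161 (2012).
\bibitem{GS} R. Guralnick, J. Saxl, Generation of finite almost simple groups by conjugates, J. Algebra 268 (2003).
\bibitem{GH} S. Gurevich, R. Howe, Small representations of finite classical groups, Progr. Math. 323 (2017).
\bibitem{HL} X. Huang, H. Li, Alperin weight bijections and dimensions of simple modules, arXiv:2611.05271.
\bibitem{HMN} N. N. Hung, J. M. Mart\'inez, G. Navarro, Sum of the squares of the $p'$-character degrees, arXiv:2505.21267.
\bibitem{Kl} A. Kleshchev, Linear and Projective Representations of Symmetric Groups, Cambridge Univ. Press, 2005.
\bibitem{KS} S. Koshitani, B. Sp\"ath, The inductive Alperin--McKay and blockwise Alperin weight conditions for blocks with cyclic defect groups and odd primes, J. Group Theory 19 (2016).
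\bibitem{LS} V. Landazuri, G. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, J. Algebra 32 (1974).
\bibitem{LT} M. Larsen, P. H. Tiep, Uniform character bounds for finite classical groups, arXiv:2403.09046.
\bibitem{MRR} J. M. Mart\'inez, N. Rizo, D. Rossi, The Alperin weight conjecture and the Glauberman correspondence via character triples, arXiv:2311.05536.
\bibitem{MO} G. Michler, J. Olsson, Weights for covering groups of symmetric and alternating groups, $p\ne2$, Canad. J. Math. 43 (1991).
\bibitem{NT} G. Navarro, P. H. Tiep, A reduction theorem for the Alperin weight conjecture, Invent. Math. 184 (2011).
\bibitem{OAI} OpenAI, The blockwise Alperin weight conjecture, preprint, 23 September 2026, github.com/openai/math.
\bibitem{Sp} B. Sp\"ath, A reduction theorem for the blockwise Alperin weight conjecture, J. Group Theory 16 (2013).
\end{thebibliography}}
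\end{document}
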